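\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\set}[2]{\ensuremath{\{ #1 : #2 \}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Op}{\cO^{+}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HTP}[2]{HTP_{#1}(#2)}
\newcommand{\Avec}{\vec{A}}
\newcommand{\Yvec}{\vec{Y}}
\newcommand{\avec}{\vec{a}}
\newcommand{\yvec}{\vec{y}}
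\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Hilbert's Tenth Problem\\ in Degrees Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Op$ be the set of totally positive integers of a totally real number field $K$.
For $K=\Q$ these are the positive integers, over which solvability of a single polynomial
equation is decidable in degree $2$ and undecidable in degree $4$.
We show that when $[K:\Q]\geq 3$, no algorithm decides whether a single
\emph{quadratic} equation has a solution in $\Op$. Indeed, every computably enumerable
set is defined by such an equation. When $[K:\Q]=2$, we prove the same for
cubic equations. Thus Hilbert's Tenth Problem in degree $3$ has a negative answer over
$\Op$ for every totally real field other than $\Q$. It also follows that one cannot
decide whether a quadratic equation over $\Z$ has an integer solution in a given polyhedron
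with real algebraic coefficients, although one can when the coefficients are rational.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Hilbert asked for a procedure to tell whether a polynomial equation with integer
coefficients can be solved in integers. By the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{DPR61,M70} there is none, since every computably enumerable (c.e.)\ set
is diophantine. The same holds when the unknowns range over the positive integers.
Moreover, degree $4$ suffices: following Skolem, one rewrites an equation as a system of
quadratic equations and adds up their squares (see \cite[Chap.\ 1]{M93}).
Quadratic equations, on the other hand, are decidable. Siegel \cite{S72} proved this for
solutions in $\Z$. Grunewald and Segal gave another algorithm in \cite{GS81}, indicating
that it extends to the integers of any number field, and in \cite{GS04} they treated
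solutions in positive integers. Degree $3$ is a long-standing open problem.

Much of the later work varies the domain of the unknowns. Denef \cite{D80} proved
undecidability for the ring of integers of each totally real field, and all rings of
integers are now covered by \cite{KP24} and \cite{ABHS25}. Kramer and Miller \cite{KM19}
regarded the problem as an operator on the subrings $\Z[W^{-1}]$ of $\Q$, with a view toward
$\Q$ itself. That case was settled this year: OpenAI \cite{OAI26} showed that it is
undecidable, and Bhargava and Burungale \cite{BB26} showed that $\Z$ is diophantine in $\Q$.
These undecidability theorems all use equations of degree at least $4$.
With the principal domains now accounted for, it remains to learn how simple an
undecidable equation can be.

A hint appears in \cite{KM19}, and again in \cite{M22}. There a great deal of information
is coded into the solvability of conics $X^2+qY^2=1$ under the sign condition $Y>0$.
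The conics themselves are easy to understand, and the information is carried by the set $W$ of
inverted primes. Here we invert no primes, and we show that a single quadric with sign conditions
can carry the Halting Problem $\emptyset'$ unaided.

Fix a totally real number field $K$ of degree $d$, with ring of integers $\cO$.
The counterpart in $K$ of the positive integers is the set $\Op$ of \emph{totally positive}
integers, those which are positive under all $d$ embeddings of $K$ in $\R$.
For $D\geq 1$ we define
$$ \HTP{D}{\Op} = \set{f\in\cO[Y_1,Y_2,\ldots]}{\deg f\leq D\text{ and $f$ has a zero with entries in }\Op}.$$
This set is always c.e. It is decidable for $D=1$, as a case of the problem of finding
integer points in convex semialgebraic sets \cite{KP00}. It is undecidable for $D\geq 4$, by
Denef's theorem and Skolem's reduction. We will prove that
\begin{itemize}
\item $\HTP{2}{\Op}$ is undecidable whenever $d\geq 3$ (Theorem \ref{thm:quadratic}); and
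\item $\HTP{3}{\Op}$ is undecidable whenever $d\geq 2$ (Theorem \ref{thm:cubic}).
\end{itemize}
In each case, every c.e.\ subset of $\cO^n$ is defined by one equation of the stated degree.
The degree in the first result is the least possible, and the result shows that the algorithm
of \cite{GS04} has no analogue for these fields. We know of no earlier undecidability theorem
for a single equation of degree below $4$ over a ring or semiring of algebraic integers.
Only two pairs $(d,D)$ are left open, namely $(2,2)$ and $(1,3)$. The second of these is the
classical cubic problem, which we do not solve. We do show that it becomes undecidable once
linear inequalities with coefficients in $\Z[\sqrt2]$ are allowed (Corollary \ref{cor:cubicZ}).

The difficulty in low degree is to say ``and'' without squaring a nonlinear polynomial.
We use the classical fact that a totally positive integer other than $1$ has trace
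greater than $d$ (cf.\ \cite{S45}). Because of it, the one equation $Y_1Y_1'+\cdots+Y_rY_r'=r$
makes all $2r$ of its unknowns units. We then recover multiplication from the set of units
and linear conditions alone. Units were already used to obtain undecidability from a weak
language by Lipshitz \cite{L78}, but with divisibility as a primitive relation, which we
do not have. That a dense group generated by two discrete ones can produce undecidability is
familiar from work of Hieronymi \cite{H10}. Hieronymi, Nguyen and Pak \cite{HNP21}
proved undecidability for linear inequalities over $\Z$ with algebraic coefficients, using
several alternations of quantifiers. Our definitions use no universal quantifiers.

\section{Totally Positive Integers}
\label{sec:background}

From now on $d\geq 2$. We write $x^{(1)},\ldots,x^{(d)}$ for the real conjugates of $x\in K$,
and $x<_i y$ to mean $x^{(i)}<y^{(i)}$. Every element of $\cO$ is a difference of two elements
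of $\Op$. Let $U$ be the group of totally positive units, and set
$$\ell(u)=(\ell_1(u),\ldots,\ell_d(u))=(\log u^{(1)},\ldots,\log u^{(d)})\qquad(u\in U).$$
Each $\ell_i$ is injective. By Dirichlet's Unit Theorem, $\ell(U)$ is a lattice of rank $d-1$
in the hyperplane $H\subseteq\R^d$ where the coordinates add up to $0$.

We need just one result about diophantine sets. It follows from Denef's theorem
\cite{D80} that $\Z$ is diophantine in $\cO$, by applying \cite{DPR61,M70} to
coordinates in an integral basis.

\begin{prop}[Davis, Putnam, Robinson, Matiyasevich; Denef]
\label{prop:DPRM}
Every c.e.\ subset of $\cO^n$ is diophantine in the ring $\cO$.
\end{prop}

The next definition singles out polynomials which can be combined simply by adding them.

\begin{defn}
\label{defn:tight}
A polynomial $F\in\cO[A_1,\ldots,A_n,Y_1,\ldots,Y_m]$ is \emph{tight} if, for all
$\avec\in\cO^n$ and $\yvec\in(\Op)^m$, either $F(\avec,\yvec)=0$ or $\Tr F(\avec,\yvec)>0$,
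where $\Tr$ is the trace from $K$ to $\Q$.
A set $S\subseteq\cO^n$ is \emph{$D$-definable} if there is a tight $F$, of total degree
at most $D$, such that
$$ S=\set{\avec\in\cO^n}{(\exists\yvec\in(\Op)^m)~F(\avec,\yvec)=0}.$$
\end{defn}

By taking traces, one sees that a sum of tight polynomials is tight, and that it vanishes at
$(\avec,\yvec)$ just if every summand does. The square of any polynomial is tight, since $K$
is totally real. Our other examples come from the following lemma.

\begin{lemma}
\label{lemma:trace}
If $z\in\Op$ and $z\neq 1$, then $\Tr z>d$. Hence, if $G(\Yvec)$ takes only totally positive
values on $(\Op)^m$, then $G-1$ is tight.
\end{lemma}
\begin{pf}
The norm $\prod_i z^{(i)}$ is a positive integer. By the inequality of the arithmetic and
geometric means, $\Tr z\geq d$. Equality requires the norm to be $1$ and all the $z^{(i)}$
to be equal, so that $z=1$.
\qed\end{pf}

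Here and below, a \emph{linear polynomial} has coefficients in $\cO$ and may have a constant term.

\begin{lemma}
\label{lemma:closure}
The $D$-definable relations are closed under conjunction, under substitution of linear
polynomials for their arguments, and under existential quantification over $\cO$.
\end{lemma}
\begin{pf}
For a conjunction, add the two polynomials, after making their $Y$-variables disjoint.
Substitution of linear polynomials for $A_1,\ldots,A_n$ preserves tightness and does not
raise the degree. To quantify over $A_n$, replace it by $Y-Y'$, where $Y$ and $Y'$ are new.
\qed\end{pf}

We will use Lemma \ref{lemma:closure} constantly, usually without mention.

\begin{lemma}
\label{lemma:basic}
The following relations are $2$-definable, for each $i\leq d$ and each positive integer $N$:
$$ x=y,\qquad x\equiv y\bmod N,\qquad x\in\Op,\qquad x\in U,\qquad x<_i y.$$
\end{lemma}
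\begin{pf}
The set $\{0\}$ is defined by $A^2$, and this yields the first two relations.
The set $\Op$ is defined by $(A-Y)^2$, and $U$ is defined by $(A-Y)^2+(YY'-1)$,
which is tight by Lemma \ref{lemma:trace}.

For the last relation, recall that $\cO$ embeds as a lattice in $\R^d$. So we may fix $\eta\in\cO$
with $\eta^{(i)}>0$ and $\eta^{(j)}<0$ for all $j\neq i$. We claim that
$$ a^{(i)}>0\iff(\exists p,q\in\Op)~a=p+\eta q.$$
The implication from right to left is clear. For the other, choose $u\in U$ with
$u^{(i)}<1$ and $u^{(j)}>1$ for all $j\neq i$. This is possible because a nonempty open cone in
$H$ meets the lattice $\ell(U)$. If $a^{(i)}>0$, then $a-\eta u^k$ is totally positive for all
large $k$, and we take $q=u^k$.
\qed\end{pf}

Every polynomial produced from Lemma \ref{lemma:basic} by the operations of
Lemma \ref{lemma:closure} has the form
\begin{equation}
\label{eq:shape}
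\sum_j L_j(\Avec,\Yvec)^2+\sum_k\,(Y_kY_k'-1),
\end{equation}
where the $L_j$ are linear polynomials and all $Y_k$ and $Y_k'$ are among the variables $\Yvec$.

\begin{lemma}
\label{lemma:suffices}
Let $D\geq 2$. If the relation ``$a\in\cO$ and $b\in\Op$ and $c=ab$'' is $D$-definable,
then so is every c.e.\ subset of $\cO^n$.
\end{lemma}
\begin{pf}
Writing an arbitrary $b$ as a difference of totally positive integers, we see that
multiplication on all of $\cO$ is $D$-definable. With new unknowns for its subterms,
any polynomial equation over $\cO$ becomes a conjunction of linear equations and equations
$c=ab$. So every diophantine set is $D$-definable, and Proposition \ref{prop:DPRM} applies.
\qed\end{pf}

In both of our main proofs we will verify $c=ab$ one embedding at a time. It suffices to show that
\begin{equation}
\label{eq:small}
|(ab-c)^{(i)}|<1\qquad\text{for all }i\leq d,
\end{equation}
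since $ab-c$ is then an algebraic integer whose norm has absolute value less than $1$.

\section{Quadratic Equations}
\label{sec:quadratic}

In this section $d\geq 3$. We use this hypothesis twice: first to multiply units, and then to
approximate real numbers by units. Only Lemmas \ref{lemma:closure} and \ref{lemma:basic}
will be used to build definitions.

The orderings let us compare two units at a single embedding. The relation
$\sum_i\ell_i(u)=0$ lets us move information from one embedding to another, and with three
embeddings available this is enough to add logarithms, up to a bounded error.

\begin{lemma}
\label{lemma:approx}
There exist a real number $B$ and a $2$-definable relation $R\subseteq U^3$ such that:
\begin{enumerate}
\item $R(x,y,xy)$ holds for all $x,y\in U$; and
\item if $R(x,y,z)$ holds, then $|\ell_i(z)-\ell_i(x)-\ell_i(y)|<B$ for all $i\leq d$.
\end{enumerate}
\end{lemma}
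\begin{pf}
Fix $\rho>0$ such that every point of $H$ lies within $\rho$ of a point of $\ell(U)$ in
the supremum norm. Fix an integer $C$ with $\gamma=\log C>2\rho$. Write $x\sim_i y$ for the
$2$-definable relation
$$x<_i Cy\quad\&\quad y<_i Cx.$$
For $x,y\in U$, it says that $|\ell_i(x)-\ell_i(y)|<\gamma$.

Given $i$, fix indices $j$ and $k$ so that $i$, $j$ and $k$ are distinct. For $x,y,z\in U$,
let $R_i(x,y,z)$ assert that there exist $u,v,w\in U$ satisfying
\begin{align*}
&u\sim_i x, && u\sim_l 1\text{ for all }l\notin\{i,j\},\\
&v\sim_i y, && v\sim_l 1\text{ for all }l\notin\{i,k\},\\
&w\sim_j u,\quad w\sim_k v,\quad w\sim_i z, && w\sim_l 1\text{ for all }l\notin\{i,j,k\}.
\end{align*}
Let $R$ be the conjunction of $R_1,\ldots,R_d$. To check (1) and (2), fix $i$ and put
$s=\ell_i(x)$ and $t=\ell_i(y)$.

Suppose that $z=xy$, and let $e_1,\ldots,e_d$ be the standard basis of $\R^d$.
Choose $u,v,w\in U$ so that $\ell(u)$, $\ell(v)$ and $\ell(w)$ lie within $\rho$ of the points
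$$ s(e_i-e_j),\qquad t(e_i-e_k),\qquad (s+t)e_i-se_j-te_k$$
of $H$, respectively. Each comparison required by $R_i$ is an exact equality for these three
points. As $\gamma>2\rho$, the units $u,v,w$ witness $R_i(x,y,z)$.

Conversely, let $u,v,w$ witness $R_i(x,y,z)$. Since the coordinates of $\ell(u)$ add up to $0$,
the first line gives $|\ell_j(u)+s|<(d-1)\gamma$. Likewise $|\ell_k(v)+t|<(d-1)\gamma$. Hence
$$|\ell_j(w)+s|<d\gamma\qquad\text{and}\qquad|\ell_k(w)+t|<d\gamma.$$
The coordinates of $\ell(w)$ also add up to $0$, so $|\ell_i(w)-s-t|<(3d-3)\gamma$.
Finally $w\sim_i z$, and so (2) holds with $B=3d\gamma$.
\qed\end{pf}

A congruence now removes the error.

\begin{prop}
\label{prop:units}
There is a subgroup $V$ of finite index in $U$ for which the set
$\set{(x,y,xy)}{x,y\in V}$ is $2$-definable.
\end{prop}
\begin{pf}
Since $\ell$ is injective and $\ell(U)$ is discrete, only finitely many $u\in U$ satisfy
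$|\ell_i(u)|<B$ for all $i$. Choose a positive integer $N$ such that none of them, except $1$,
is congruent to $1$ modulo $N$. The group
$$V=\set{u\in U}{u\equiv 1\bmod N}$$
is $2$-definable and has finite index in $U$. If $x,y,z\in V$ and $R(x,y,z)$ holds, then
$z/(xy)$ is one of these finitely many units and lies in $V$, so $z=xy$.
Thus, on $V^3$, the relation $R$ is exactly the graph of multiplication.
\qed\end{pf}

\begin{thm}
\label{thm:quadratic}
Let $K$ be totally real, with $[K:\Q]\geq 3$. For every c.e.\ set $S\subseteq\cO^n$ there is a
quadratic polynomial $F$ over $\cO$, of the form \eqref{eq:shape}, such that for all $\avec\in\cO^n$,
$$\avec\in S\iff F(\avec,\Yvec)=0\text{ has a solution in }\Op.$$
In particular, $\HTP{2}{\Op}$ is undecidable.
\end{thm}
\begin{pf}
Let $V$ be as in Proposition \ref{prop:units}. For each $i$, the group $\ell_i(V)\subseteq\R$
is free of rank $d-1\geq 2$. It is not cyclic, so it is dense in $\R$. Hence
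$\set{x^{(i)}}{x\in V}$ is dense in the positive reals.

Let $a,b\in\Op$ and $c\in\cO$. We claim that $c=ab$ if and only if, for each $i\leq d$,
there exist $x,x',y,y'\in V$ with
\begin{equation}
\label{eq:sandwich}
x<_i a<_i x',\qquad y<_i b<_i y',\qquad c-1<_i xy,\qquad x'y'<_i c+1.
\end{equation}
If $c=ab$, density provides $x,x'$ and $y,y'$ on either side of $a$ and $b$ at the $i$-th
embedding, and so close to them that the last two inequalities hold. Conversely, all the factors
are positive, so \eqref{eq:sandwich} implies
$$c-1<_i xy<_i ab<_i x'y'<_i c+1.$$
If this holds for every $i$, then \eqref{eq:small} holds and $c=ab$.

The only products in \eqref{eq:sandwich} are products of elements of $V$. By
Proposition \ref{prop:units}, multiplication on $\Op$ is therefore $2$-definable. Writing $a$ as
a difference of totally positive integers, we obtain the hypothesis of Lemma \ref{lemma:suffices},
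and so $S$ is $2$-definable. The whole definition was built from Lemmas \ref{lemma:closure} and
\ref{lemma:basic}, so its polynomial has the form \eqref{eq:shape}.
For the last assertion, take $S=\emptyset'\subseteq\N\subseteq\cO$.
\qed\end{pf}

The special shape of $F$ lets us restate the theorem as a result on representation by
quadratic forms, with both the number of variables and the represented number held fixed.

\begin{cor}
\label{cor:forms}
Let $K$ be totally real, with $[K:\Q]\geq 3$. There exist positive integers $m$ and $r$, and a
computable sequence of quadratic forms $Q_n$ over $\cO$ in $m$ variables, such that
$$ n\in\emptyset'\iff(\exists\yvec\in(\Op)^m)~Q_n(\yvec)=r.$$
\end{cor}
\begin{pf}
Take the polynomial \eqref{eq:shape} defining $\emptyset'$, and say that its second sum has $r-1$
terms. Let $L_{j,n}$ be the linear form obtained from $L_j(n,\Yvec)$ by multiplying the constant
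term by a new variable $Y_0$, and set
$$Q_n=Y_0^2+\sum_j L_{j,n}^2+\sum_k Y_kY_k'.$$
Then $Q_n-r$ is the sum of the tight polynomials $Y_0^2-1$, $L_{j,n}^2$ and $Y_kY_k'-1$.
So it vanishes at a totally positive point just if $Y_0=1$ and $F(n,\Yvec)=0$.
\qed\end{pf}

We can also return to unknowns in $\Z$. By a \emph{polyhedron over} a subring of $\R$ we mean the
set of solutions of finitely many weak linear inequalities with coefficients in that subring.
For a polyhedron $P$ over $\Z$ and a quadratic $f$, one can decide whether $f=0$ at some integer
point of $P$ \cite{GS04}, and the corresponding problem for $f\leq 0$ even lies in NP \cite{DDM17}.
For a polyhedron with real algebraic coefficients, one can still decide whether it contains an
integer point at all \cite{KP00}. The two features cannot be combined.

\begin{cor}
\label{cor:quadraticZ}
No algorithm decides, given a quadratic $f\in\Z[X_1,\ldots,X_m]$ and a polyhedron
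$P\subseteq\R^m$ over $\Z[2\cos\frac{2\pi}7]$, whether $f$ vanishes at a point of $P\cap\Z^m$.
This remains true if we are promised that $f\geq 0$ on $P\cap\Z^m$.
\end{cor}
\begin{pf}
The field $K=\Q(2\cos\frac{2\pi}7)$ is a totally real Galois extension of $\Q$ of degree $3$, with
$\cO=\Z[2\cos\frac{2\pi}7]$. Let $F(A,\Yvec)$ be a tight quadratic polynomial defining $\emptyset'$.
Express each variable $Y$ in a $\Z$-basis of $\cO$, with new integer unknowns as its coordinates.
The condition $Y\in\Op$ says that $Y^{(i)}\geq 0$ for all $i$ and $\Tr Y\geq 1$. As $K$ is Galois,
these conditions define a polyhedron $P$ over $\cO$. Now $f_n=\Tr F(n,\Yvec)$ is a quadratic
polynomial over $\Z$ in the new unknowns. By tightness it is nonnegative at the integer points of
$P$, and it vanishes at one of them just if $n\in\emptyset'$.
\qed\end{pf}

\section{Number Theory}
\label{sec:numbertheory}

For the next two sections, $K$ is a real quadratic field. Now $U$ is cyclic, and its elements
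no longer approximate arbitrary positive reals. We will replace it by a group of units from a cubic
extension of $K$. The extension is chosen so that its norm form is totally positive at totally
positive arguments.

Let $\theta=\sqrt[3]2\in\R$ and let $\omega$ be a primitive complex cube root of unity.
The field $L=K(\theta)$ has degree $3$ over $K$. We identify the element $\xi=x+y\theta+z\theta^2$
of the order $\cO[\theta]$ with its triple of \emph{coordinates} $(x,y,z)\in\cO^3$. Its trace and
norm from $L$ to $K$ are
$$ t(\xi)=3x\qquad\text{and}\qquad\nu(\xi)=x^3+2y^3+4z^3-6xyz.$$
The $i$-th embedding of $K$ extends to one real embedding $\tau_i$ of $L$ and to one conjugate
pair of complex embeddings $\tau_i'$, $\overline{\tau_i'}$, where
$$\tau_i(\xi)=x^{(i)}+y^{(i)}\theta+z^{(i)}\theta^2,\qquad
\tau_i'(\xi)=x^{(i)}+y^{(i)}\omega\theta+z^{(i)}\omega^2\theta^2.$$
Thus $\nu(\xi)^{(i)}=\tau_i(\xi)\,|\tau_i'(\xi)|^2$, and
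\begin{equation}
\label{eq:coords}
\begin{split}
3x^{(i)}&=\tau_i(\xi)+2\re\tau_i'(\xi),\\
3\theta y^{(i)}&=\tau_i(\xi)+2\re\big(\omega^{-1}\tau_i'(\xi)\big),\\
3\theta^2z^{(i)}&=\tau_i(\xi)+2\re\big(\omega^{-2}\tau_i'(\xi)\big).
\end{split}
\end{equation}

\begin{defn}
\label{defn:Gamma}
Let $\Gamma=\set{\xi\in\cO[\theta]}{\nu(\xi)=1}$. Let $\Gamma^*$ be the set of those
$\xi\in\Gamma$ whose three coordinates lie in $\Op$ and for which $t(\xi)-4\in\Op$.
\end{defn}

Since $\nu(\xi)/\xi$ lies in $\cO[\theta]$ for each nonzero $\xi\in\cO[\theta]$, the set $\Gamma$
is a group of units. Every $\xi\in\Gamma$ has $\tau_i(\xi)>0$ and $|\tau_i'(\xi)|=\tau_i(\xi)^{-1/2}$.
Polynomials over $K$ cannot refer to $\tau_i(\xi)$ directly, but the next lemma shows that the
trace is a good substitute for it.

\begin{lemma}
\label{lemma:estimates}
Let $\xi\in\cO[\theta]$ and $i\in\{1,2\}$.
\begin{enumerate}
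\item If the coordinates of $\xi$ lie in $\Op$, then $\nu(\xi)\in\Op$.
\item If $\xi\in\Gamma$, then $|t(\xi)^{(i)}-\tau_i(\xi)|\leq 2\,\tau_i(\xi)^{-1/2}$.
\item If $\xi\in\Gamma^*$, then $|t(\xi)^{(i)}-\tau_i(\xi)|\leq 2$ and
$\frac12<\tau_i(\xi)/t(\xi)^{(i)}<2$.
\item If $\xi\in\Gamma$ and both $\tau_1(\xi)$ and $\tau_2(\xi)$ are at least $6$, then $\xi\in\Gamma^*$.
\end{enumerate}
\end{lemma}
\begin{pf}
In (1) we have $\tau_i(\xi)>0$, so $\xi\neq 0$ and $\tau_i'(\xi)\neq 0$. Hence
$\nu(\xi)^{(i)}>0$. Part (2) is the first line of \eqref{eq:coords}.
In (3) the coordinates are totally positive, so the triangle inequality gives
$|\tau_i'(\xi)|\leq\tau_i(\xi)$, and therefore $\tau_i(\xi)\geq 1$. The first estimate now
follows from (2), and the second follows from the first because $t(\xi)^{(i)}>4$.
In (4) we have $2|\tau_i'(\xi)|<1$ for both $i$, so each right-hand side in \eqref{eq:coords}
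exceeds $5$.
\qed\end{pf}

\begin{lemma}
\label{lemma:dense}
For each $B>1$, only finitely many $\xi\in\Gamma$ have both $\tau_1(\xi)$ and $\tau_2(\xi)$ in
the interval $[B^{-1},B]$.

Moreover, let $\Delta$ have finite index in $\Gamma$, and let $\{i,j\}=\{1,2\}$.
Then for every nonempty open interval $I$ of positive reals and every real $M$, there is
$\xi\in\Delta$ with $\tau_i(\xi)\in I$ and $\tau_j(\xi)>M$.
\end{lemma}
\begin{pf}
The elements in the first statement are algebraic integers of $L$ all of whose conjugates are
bounded, since $|\tau_i'(\xi)|=\tau_i(\xi)^{-1/2}$. So there are finitely many of them.

The field $L$ has two real places and two complex places. By Dirichlet's Unit Theorem for orders
\cite[Chap.\ I, \S 12]{N99}, the group $\cO[\theta]^\times$ has rank $3$. The norm $\nu$ maps it
into $\cO^\times$, which has rank $1$, and the kernel is $\Gamma$. So $\Delta$ has rank at least $2$.
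Since $\tau_i$ is injective, $\log\tau_i(\Delta)$ is a noncyclic subgroup of $\R$, hence dense.

Choose $\xi_0\in\Delta$ with $\tau_i(\xi_0)\in I$, and distinct elements $\delta_1,\delta_2,\ldots$
of $\Delta$ with $\tau_i(\delta_n)\to 1$. By the first statement, $|\log\tau_j(\delta_n)|\to\infty$.
After inverting some of the $\delta_n$, we may assume that $\tau_j(\delta_n)\to\infty$.
Then $\xi=\xi_0\delta_n$ works for all large $n$.
\qed\end{pf}

\section{Cubic Equations}
\label{sec:cubic}

We keep the notation of Section \ref{sec:numbertheory}. In degree $3$, products of units of $K$
can be defined at once.

\begin{lemma}
\label{lemma:cubicbasic}
The sets $\set{(u,v,uv)}{u,v\in U}$ and $\Gamma^*$ are $3$-definable.
\end{lemma}
\begin{pf}
By Lemma \ref{lemma:trace}, the polynomial $Y_1Y_2Y_3-1$ is tight. Adding
$\sum_k(A_k-Y_k)^2$ to it, we get a definition of the triples in $U^3$ with product $1$.
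For $u,v,w\in U$, we have $w=uv$ just if some $w'\in U$ satisfies $uvw'=1$ and $1\cdot ww'=1$.

By Lemmas \ref{lemma:trace} and \ref{lemma:estimates}(1), the polynomial
$$Y_1^3+2Y_2^3+4Y_3^3-6Y_1Y_2Y_3-1$$
is also tight. In the same way, it defines the elements of $\Gamma$ with totally positive
coordinates. The remaining condition for membership in $\Gamma^*$ is that a linear polynomial in the
coordinates be totally positive.
\qed\end{pf}

Next we multiply elements of $\Gamma^*$. As in Section \ref{sec:quadratic}, we first do so
up to a bounded factor and then impose a congruence.

\begin{prop}
\label{prop:Delta}
There is a subgroup $\Delta$ of finite index in $\Gamma$ such that the set
$\Delta^*=\Delta\cap\Gamma^*$ and the relation
``$\xi,\eta,\zeta\in\Delta^*$ and $\zeta=\xi\eta$'' are $3$-definable.
\end{prop}
\begin{pf}
The group $U$ is infinite cyclic, so there is a real $\kappa>1$ such that, for either $i$, the
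numbers $u^{(i)}$ with $u\in U$ are exactly the integer powers of $\kappa$. Fix an integer
$C>8\kappa^2$, and again write $x\sim_i y$ to mean that $x<_i Cy$ and $y<_i Cx$.
For $\xi,\eta,\zeta\in\Gamma^*$, consider the condition that for each $i\in\{1,2\}$ there exist
$u,v\in U$ with
\begin{equation}
\label{eq:compare}
t(\xi)\sim_i u,\qquad t(\eta)\sim_i v,\qquad t(\zeta)\sim_i uv.
\end{equation}
This is $3$-definable by Lemma \ref{lemma:cubicbasic}, since $t$ is linear in the coordinates.

Suppose that $\zeta=\xi\eta$. Given $i$, choose $u$ and $v$ so that $(t(\xi)/u)^{(i)}$ and
$(t(\eta)/v)^{(i)}$ lie in $[1,\kappa)$. By Lemma \ref{lemma:estimates}(3), the $i$-th conjugate
of $t(\zeta)/(t(\xi)t(\eta))$ lies between $\frac18$ and $8$. So the $i$-th conjugate of
$t(\zeta)/(uv)$ lies between $\frac18$ and $8\kappa^2$, and \eqref{eq:compare} holds.

Conversely, if the condition holds, then Lemma \ref{lemma:estimates}(3) shows that
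$\tau_i(\zeta/(\xi\eta))$ lies between $(8C^3)^{-1}$ and $8C^3$ for both $i$.
By Lemma \ref{lemma:dense}, this confines $\zeta/(\xi\eta)$ to a fixed finite subset of $\Gamma$.
Choose a positive integer $N$ such that no element of that subset, other than $1$, lies in
$1+N\cO[\theta]$. Set
$$\Delta=\Gamma\cap(1+N\cO[\theta]).$$
This is a subgroup of finite index, cut out by congruences on the coordinates, and on $\Delta^*$
our condition is equivalent to $\zeta=\xi\eta$.
\qed\end{pf}

We cannot simply repeat \eqref{eq:sandwich} with $\Delta^*$ in place of $V$, because the trace
approximates $\tau_i(\xi)$ closely only when $\tau_i(\xi)$ is large. The remedy is to shift all the
numbers involved by multiples of a large unit. This requires us to know already how to multiply
one of the factors by units, so we state the argument in a form which can be applied twice.

\begin{prop}
\label{prop:shift}
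Let $S\subseteq\Op$. If $\set{(b,u,bu)}{b\in S,~u\in U}$ is $3$-definable, then so is
$\set{(b,a,ab)}{b\in S,~a\in\cO}$.
\end{prop}
\begin{pf}
Let $b\in S$ and $a,c\in\cO$. For $\beta\in U$, put
$$p_1=a+\beta^7,\qquad p_2=b\beta^7,\qquad p_3=c+b\beta^7,\qquad p_4=\beta^7,$$
so that
\begin{equation}
\label{eq:identity}
p_1p_2-p_3p_4=\beta^7(ab-c).
\end{equation}
Let $T_i(b,a,c)$ assert that $b\in S$ and that there exist $\beta\in U$ and
$\xi_1,\ldots,\xi_4,\zeta\in\Delta^*$ such that:
\begin{itemize}
\item[(a)] each of $10$, $a$, $-a$, $c$, $-c$ and $b$ is $<_i\beta$, and $1<_i b\beta$;
\item[(b)] $\xi_1\xi_2=\zeta=\xi_3\xi_4$; and
\item[(c)] $-\beta^{-2}<_i t(\xi_k)-p_k<_i\beta^{-2}$ for $k=1,\ldots,4$.
\end{itemize}
This relation is $3$-definable. The powers of $\beta$ are supplied by Lemma \ref{lemma:cubicbasic},
the products $b\beta$ and $b\beta^7$ (and the condition $b\in S$) by our hypothesis, and
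(b) by Proposition \ref{prop:Delta}. We will show that $T_1$ and $T_2$ both hold just if $c=ab$.

Fix $i$, and let $j$ be the other index. In the estimates below, we identify each element of $K$
with its $i$-th conjugate and write $\tau$ for $\tau_i$. Condition (a) says that $\beta>10$, that
$|a|,|c|<\beta$, and that $\beta^{-1}<b<\beta$. It implies
\begin{equation}
\label{eq:sizes}
p_k>\tfrac12\beta^6\quad\text{for all }k,\qquad\text{and}\qquad p_1+p_2+p_3+p_4<3\beta^8.
\end{equation}
Also, by Lemma \ref{lemma:estimates}(2), every $\xi\in\Gamma$ with $\tau(\xi)>\frac14\beta^6$ satisfies
\begin{equation}
\label{eq:close}
|t(\xi)-\tau(\xi)|<4\beta^{-3}<\tfrac12\beta^{-2}.
\end{equation}

Suppose first that $T_i(b,a,c)$ holds. By (c), \eqref{eq:sizes} and Lemma \ref{lemma:estimates}(3),
we have $\tau(\xi_k)>\frac12\beta^6-3>\frac14\beta^6$. So (c) and \eqref{eq:close} give
$\tau(\xi_k)=p_k+\ep_k$ with $|\ep_k|<2\beta^{-2}$. From (b) we get
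$$(p_1+\ep_1)(p_2+\ep_2)=(p_3+\ep_3)(p_4+\ep_4),$$
and therefore
$$|p_1p_2-p_3p_4|<2\beta^{-2}\cdot3\beta^8+8\beta^{-4}<\beta^7.$$
By \eqref{eq:identity}, $|ab-c|<1$ at the $i$-th embedding. Hence $T_1$ and $T_2$ together imply
\eqref{eq:small}, and so they imply $c=ab$.

Conversely, suppose that $c=ab$. Since $b$ is totally positive, we may choose $\beta\in U$ large
enough at the $i$-th embedding to satisfy (a). Now $p_4=p_1p_2/p_3$, by \eqref{eq:identity}.
Using Lemma \ref{lemma:dense}, choose $\xi_2$, $\xi_3$, and then $\xi_1$ in $\Delta$, with
$$\tau_j(\xi_2)\geq 6\qquad\text{and}\qquad\tau_j(\xi_1)\geq\tau_j(\xi_3)\geq 6,$$
and with $\tau(\xi_k)$ as close as we please to $p_k$ for $k=1,2,3$. Set $\zeta=\xi_1\xi_2$ and
$\xi_4=\zeta/\xi_3$. By continuity, we can arrange that
$$|\tau(\xi_k)-p_k|<\tfrac12\beta^{-2}\qquad\text{for }k=1,\ldots,4.$$
In particular, $\tau(\xi_k)>\frac14\beta^6>6$ for all four $k$. Also
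$\tau_j(\xi_4)\geq\tau_j(\xi_2)\geq 6$. So Lemma \ref{lemma:estimates}(4) places
$\xi_1,\ldots,\xi_4$ and $\zeta$ in $\Delta^*$. Condition (b) holds by construction, and (c)
follows from \eqref{eq:close}. Thus $T_i(b,a,c)$ holds.
\qed\end{pf}

\begin{thm}
\label{thm:cubic}
Let $K$ be any totally real number field other than $\Q$. For every c.e.\ set $S\subseteq\cO^n$
there is a tight polynomial $F$ over $\cO$, of degree at most $3$, such that for all $\avec\in\cO^n$,
$$\avec\in S\iff F(\avec,\Yvec)=0\text{ has a solution in }\Op.$$
In particular, $\HTP{3}{\Op}$ is undecidable.
\end{thm}
\begin{pf}
By Theorem \ref{thm:quadratic}, we may assume that $K$ is real quadratic.
Lemma \ref{lemma:cubicbasic} allows us to apply Proposition \ref{prop:shift} to the set $U$.
It shows that the product of a totally positive unit and an arbitrary element of $\cO$ is
$3$-definable. In particular, the hypothesis of Proposition \ref{prop:shift} holds for the set $\Op$.
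A second application shows that the product of an element of $\Op$ and an arbitrary element of $\cO$
is $3$-definable, and Lemma \ref{lemma:suffices} completes the proof.
\qed\end{pf}

\begin{cor}
\label{cor:cubicZ}
Let $\cO\subseteq\R$ be the ring of integers of a real quadratic field, such as $\Z[\sqrt2]$.
No algorithm decides, given $f\in\Z[X_1,\ldots,X_m]$ of degree at most $3$ and a polyhedron
$P\subseteq\R^m$ over $\cO$, whether $f$ vanishes at a point of $P\cap\Z^m$.
\end{cor}
\begin{pf}
Quadratic fields are Galois over $\Q$, so the proof of Corollary \ref{cor:quadraticZ} applies,
with Theorem \ref{thm:cubic} in place of Theorem \ref{thm:quadratic}.
\qed\end{pf}

\section{Questions}
\label{sec:questions}

The status of $\HTP{D}{\Op}$, for a totally real field of degree $d$, is now as follows.
The entries in boldface are those proven here.
\begin{center}
\begin{tabular}{c|cccc}
 & $D=1$ & $D=2$ & $D=3$ & $D\geq 4$\\ \hline
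$d=1$ & decidable & decidable & open & undecidable\\
$d=2$ & decidable & open & \textbf{undecidable} & undecidable\\
$d\geq 3$ & decidable & \textbf{undecidable} & \textbf{undecidable} & undecidable
\end{tabular}
\end{center}

Is $\HTP{2}{\Op}$ decidable when $K$ is real quadratic? Both uses of the hypothesis $d\geq 3$ in
Section \ref{sec:quadratic} fail there, and we suspect that it is. An algorithm would presumably
have to combine the methods of \cite{GS04} with the periodicity of continued fractions.
It would give an exact dichotomy in degree $2$.

The other open entry is the classical one. If Corollary \ref{cor:cubicZ} held for the positive
orthant, it would settle that case. Part of our argument does survive when $K=\Q$. The polynomial
$Y_1^3+2Y_2^3+4Y_3^3-6Y_1Y_2Y_3-1$ is still tight, and its zeroes in positive integers are the
coordinates of the positive powers of the unit $1+\theta+\theta^2$. So a single cubic equation can
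confine any number of unknowns to an exponentially growing sequence, while also imposing linear
conditions on them. However, this group of units is cyclic, and we have no way to define its
multiplication. We do not regard our theorems as evidence that the classical problem is undecidable.

Finally, one may follow \cite{KM19} and invert a set $W$ of primes of $K$, obtaining an operator which
sends $W$ to the set of quadratic equations solvable in totally positive elements of the resulting ring.
Theorem \ref{thm:quadratic} determines its Turing degree at $W=\emptyset$ when $d\geq 3$.
Lemma \ref{lemma:trace} fails as soon as $W$ is nonempty, because some totally positive elements
then have trace less than $d$. Is this set of equations computable from $W$ for every nonempty $W$?
If so, then inverting a single prime would turn a problem as hard as $\emptyset'$ into a decidable one.

\end{document}
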